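\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\un}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantum multigraphs and interpolation]{Positivstellens\"atze for Quantum Multigraphs by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Netzer and Thom characterized the quantum multigraphs that are nonnegative at all isolate indifferent, flatly reflection positive and $d$-bounded graph parameters. We give a short elementary proof of their theorem, in which the certificate is written down by interpolation at the vertices of a cube. It needs no separation theorem, no moment theory and no Positivstellensatz in several variables. Their two other Positivstellens\"atze for multigraphs follow by substituting into this certificate.
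\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a multigraph, i.e.\ a finite undirected graph that may have parallel edges but has no loops. By a {\it weighted graph} on $[n]=\{1,\ldots,n\}$ we mean a real symmetric $n\times n$ matrix $Y$ with zero diagonal. The {\it homomorphism density} of $F$ in $Y$ is
$$t(F,Y)=\frac1{n^{|V_F|}}\sum_{\varphi\colon V_F\to[n]}\ \prod_{uv\in E_F}Y_{\varphi(u)\varphi(v)},$$
where parallel edges contribute one factor each. If $Y$ is the adjacency matrix of a simple graph $G$, we also write $t(F,G)$. Many statements of extremal graph theory are linear inequalities between such densities, and one would like to have algebraic certificates for them. Isolated vertices of $F$ do not affect the density, so we disregard them from the start.

\begin{definition}
Let $\Q$ be the real vector space whose basis consists of the multigraphs, taken up to isomorphism and isolated vertices. Its elements $a=\sum_Fc_FF$ are the {\it quantum multigraphs}. We put $\|a\|_1=\sum_F|c_F|$ and extend $t(\cdot,Y)$ linearly to $\Q$. The multigraph with $j$ parallel edges on two vertices is denoted by $K_2^j$, and $1=K_2^0$ is the edgeless graph.
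\end{definition}

For simple graphs, Lov\'asz and Szegedy \cite{LS3} showed that every valid inequality is a limit of sums of squares, and Hatami and Norine \cite{HN} showed that the limit cannot be avoided. Netzer and Thom \cite{NT} proved three Positivstellens\"atze for multigraphs. Their main theorem is obtained by separation in a direct limit of spaces of invariants, applied to a cone built from archimedean preorders. The dual of this cone is identified through the solution of a moment problem \cite{LS2} and Schm\"udgen's theorem \cite{Sch}. For the other two theorems they use further separation arguments, moment estimates from \cite{LN}, and ultralimits. We are not aware of another proof of any of the three.

Here we construct the certificates directly. We label the vertices {\it and the edges} of each multigraph with distinct numbers, and average over all such labelings. The resulting polynomial is affine in each variable and almost nonnegative at the vertices of a cube, so its interpolation formula is already the certificate. This proves one direction of the main theorem, Theorem \ref{main}, with an explicit bound on the number of labels. The other direction comes from Bernoulli's inequality. Section \ref{simple} recalls the simple case as a model, Section \ref{multi} contains the main proof, and Section \ref{pert} derives the two remaining theorems of \cite{NT}.

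The ingredients are classical. The comparison of sampling with and without replacement is used in \cite{DF}, and for graph densities in \cite{LS1}. The closest recent work is that of Levin and Chandrasekaran \cite{LC}, who use it to bound problems in arbitrary dimension, including graph density problems, by problems of size $n$ with an error $O(1/n)$. Certificates made of products of linear factors are those of Handelman \cite{Ha}. On the cube they can be obtained from Bernstein polynomials \cite{dKL}, and for square-free polynomials from interpolation \cite{LaSu}. Our edge labels are a form of the polarization that computes Bernstein coefficients \cite{Ra}. What we add is the observation that one sampling step treats vertices and edges together, and that the theorems of \cite{NT} then follow by elementary means. None of the results just cited is assumed below.

\section{Simple graphs}\label{simple}

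The argument of this section is known in substance; compare \cite{LS1} and \cite[Section 1]{LC}. Only the following lemma will be needed later.

\begin{lemma}\label{sample}
Let $X$ be a set with $|X|\le m\le n$, and assign a number in $[-1,1]$ to each map $\varphi\colon X\to[n]$. Then the average over all maps and the average over the injective maps differ by at most $m^2/n$.
\end{lemma}

\begin{proof}
The proportion of non-injective maps is some $\delta\le\binom m2/n$. If $A$ is the average over the injective maps, the full average is $(1-\delta)A+\delta B$ with $|A|,|B|\le1$. It differs from $A$ by at most $2\delta$.
\end{proof}

Let $R_k$ be the algebra of real functions on the set of simple graphs with vertex set $[k]$, and let $z_{ij}=z_{ji}\in R_k$ be the indicator function of the edge $ij$. The square-free monomials in the $z_{ij}$ form a basis of $R_k$. Each of them describes a graph on $[k]$, and forgetting the labels gives a linear map $\un{\cdot}\colon R_k\to\Q$. The theorem of Lov\'asz and Szegedy, in the form of \cite[Theorem 2.3]{NT}, reads as follows.

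\begin{theorem}
Let $a$ be a linear combination of simple graphs. Then $t(a,G)\ge0$ for all simple graphs $G$ if and only if, for every $\epsilon>0$, we have $a+\epsilon=\un\sigma$ with a sum of squares $\sigma$ in some $R_k$.
\end{theorem}

\begin{proof}
The number $t(\un\sigma,G)$ is the average of the values of $\sigma$ at the pullbacks of $G$ along the maps $[k]\to V_G$. So the condition is sufficient. Conversely, let $a=\sum_Fc_FF$ with all $|V_F|\le m\le n$. Let $f_F\in R_n$ be the average of $\prod_{uv\in E_F}z_{\varphi(u)\varphi(v)}$ over the injective maps $\varphi\colon V_F\to[n]$, and put $f=\sum_Fc_Ff_F$. Then $\un f=a$, and $f(G)\ge t(a,G)-m^2\|a\|_1/n$ by Lemma \ref{sample}. For large $n$ the function $f+\epsilon$ is thus nonnegative, and hence a square in $R_n$.
\end{proof}

With parallel edges the last step fails, because a polynomial with repeated factors in its monomials is not determined by its values at the vertices of a cube. Labeling the edges will repair this.

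\section{Multigraphs}\label{multi}

We use the terminology of \cite{NT}. Let $\A_k^0=\R[z_{ij}\mid1\le i<j\le k]$ be the polynomial ring, and write $z_{ji}=z_{ij}$. A monomial describes a multigraph on $[k]$, the exponent of $z_{ij}$ being the multiplicity of the edge $ij$. This gives linear maps
$$\un{\cdot}\colon\A_k^0\to\Q,$$
compatible with the inclusions $\A_k^0\subseteq\A_{k+1}^0$. Thus $\un p=a$ says that $p$ and $a$ agree up to labels and isolated vertices. For $d>0$, the preorder $\PP_k(d)$ consists of all finite sums of products $q^2g_1\cdots g_l$, where $q\in\A_k^0$, $l\ge0$, and each of $g_1,\ldots,g_l$ has the form $d\pm z_{ij}$.

An {\it isolate indifferent graph parameter} is the same as a linear functional $t\colon\Q\to\R$; we just call it a {\it parameter}. It is {\it flatly reflection positive} if $t(\un{p^2})\ge0$ for all $k$ and all $p\in\A_k^0$, and {\it $d$-bounded} if $|t(K_2^j)|\le d^j$ for all $j$. If the weighted graph $Y$ has entries in $[-d,d]$, then $t(\cdot,Y)$ has both properties. This follows from the formula
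\begin{equation}\label{eval}
t(\un p,Y)=\frac1{n^k}\sum_{\psi\colon[k]\to[n]}p\big((Y_{\psi(i)\psi(j)})_{i<j}\big),
\end{equation}
which for a monomial $p$ is the definition of the density.

Bernoulli's inequality $z^{2r}\ge1+2r(|z|-1)$ shows that the polynomials
\begin{equation}\label{bern}
1\pm z+\frac{z^{2r}}{2r}\qquad(r\ge1)
\end{equation}
are nonnegative on $\R$. As they have only one variable, they are sums of squares. This gives a direct proof of the next lemma, which is known from the theory of bounded positive definite functions on semigroups \cite{BCR}.

\begin{lemma}\label{sound}
Let $L\colon\A_k^0\to\R$ be linear and nonnegative on squares, and suppose that the sequence $(L(z^j))_j$ is bounded for each variable $z$. Then $L$ is nonnegative on $\PP_k(1)$.
\end{lemma}

\begin{proof}
For every polynomial $p$ and every variable $z$ the sequence $(L(pz^j))_j$ is bounded, since $2|L(pz^j)|\le L(p^2)+L(z^{2j})$. Multiplying \eqref{bern} by a square $q^2$ gives
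$$L\big((1\pm z)q^2\big)\ge-\frac{L(q^2z^{2r})}{2r}\longrightarrow0\qquad(r\to\infty).$$
So the functional $p\mapsto L((1\pm z)p)$ again satisfies both hypotheses. By induction on $l$ we obtain $L(q^2g_1\cdots g_l)\ge0$.
\end{proof}

We come to the main theorem. The equivalence of (i) and (iii) is \cite[Theorem 3.2]{NT}.

\begin{theorem}\label{main}
For $a\in\Q$ and $d>0$ the following are equivalent:
\begin{itemize}
\item[(i)] $t(a)\ge0$ for every flatly reflection positive, $d$-bounded parameter $t$.
\item[(ii)] $t(a,Y)\ge0$ for every weighted graph $Y$ with entries in $[-d,d]$.
\item[(iii)] For every $\epsilon>0$ there are $k$ and $\sigma\in\PP_k(d)$ with $a+\epsilon=\un\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
The rescaling $z_{ij}\mapsto dz_{ij}$, $F\mapsto d^{|E_F|}F$ reduces all three statements to the case $d=1$. Formula \eqref{eval} shows that (i) implies (ii). If (iii) holds and $t$ is as in (i), then Lemma \ref{sound} for $L=t(\un\cdot)$ gives $t(a)+\epsilon t(1)\ge0$ for all $\epsilon>0$. So (iii) implies (i).

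Now assume (ii). Write $a=\sum_Fc_FF$ with all $|V_F|+|E_F|\le m$, and choose $n\ge\max(m,2)$ with $m^2\|a\|_1/n\le\epsilon$. For each variable $z_{ij}$ of $\A_n^0$ take $n$ new variables $x_{ij,s}=x_{ji,s}$, $s\in[n]$, and put $x_{ii,s}=0$. To a map $\varphi\colon V_F\sqcup E_F\to[n]$ attach the product
$$x_\varphi=\prod_{e=uv\in E_F}x_{\varphi(u)\varphi(v),\,\varphi(e)}.$$
Let $f_F$ be the average of $x_\varphi$ over the injective maps $\varphi$, and put $f=\sum_Fc_Ff_F$.

Let $\xi$ assign a sign $\pm1$ to each new variable. The average of $x_\varphi(\xi)$ over {\it all} maps $\varphi$ is $t(F,Y)$, where $Y_{ij}=\frac1n\sum_s\xi_{ij,s}$ and $Y_{ii}=0$; to see this, average first over the independent edge labels $\varphi(e)$. Lemma \ref{sample} and (ii) therefore give
$$f(\xi)\ \ge\ t(a,Y)-\frac{m^2\|a\|_1}{n}\ \ge\ -\epsilon.$$

An injective map gives different labels to different edges, so $f$ has degree at most one in each variable. Such a polynomial is determined by its values at the sign vectors, and hence
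\begin{equation}\label{cert}
f+\epsilon=\sum_\xi\big(f(\xi)+\epsilon\big)\prod_{i<j}\prod_{s=1}^n\frac{1+\xi_{ij,s}\,x_{ij,s}}2.
\end{equation}
Substitute $z_{ij}$ for every $x_{ij,s}$. The right-hand side becomes an element $\sigma\in\PP_n(1)$. On the left-hand side each $x_\varphi$ becomes a labeled copy of its multigraph $F$, because $\varphi$ is injective on $V_F$. Thus $\un\sigma=a+\epsilon$.
\end{proof}

\begin{remark}
(1) The proof gives more than (iii). The certificate is a nonnegative linear combination of products of the $d\pm z_{ij}$, with no square multipliers. Any number of labels $k\ge\max(m,2)$ with $k\ge\epsilon^{-1}m^2\sum_F|c_F|d^{|E_F|}$ will do.

(2) We also recover \cite[Remark 3.3]{NT}: no $\epsilon$ is needed if $t(a)>0$ for all nonzero $t$ as in (i). Indeed, let $\delta$ be the infimum of the numbers $t(a,Y)$ in (ii). By a diagonal argument, some minimizing sequence $t(\cdot,Y)$ converges at every multigraph. The limit is a parameter $t$ as in (i) with $t(1)=1$, so $\delta=t(a)>0$. Now apply the theorem to $a-\delta$, with $\epsilon=\delta$.
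\end{remark}

\begin{example}
For the double edge $a=K_2^2$ and $n\ge4$, the value $f(\xi)$ is the average over all pairs $i<j$ of
$$\frac{\big(\sum_{s\ne i,j}\xi_{ij,s}\big)^2-(n-2)}{(n-2)(n-3)}\ \ge\ -\frac1{n-3}.$$
So \eqref{cert} expresses $K_2^2+\frac1{n-3}$ through products of the linear factors $1\pm z_{ij}$ alone.
\end{example}

\section{Perturbations}\label{pert}

The other two theorems of \cite{NT} use sums of squares only, at the price of a more complicated error term. They are graph versions of the theorems of Lasserre and Netzer \cite{LN} and of Lasserre \cite{La}; see \cite{KMS} for a recent proof of the latter by separation, and for an effective variant. We obtain both from Theorem \ref{main}, by making the factors $d\pm z_{ij}$ into sums of squares and absorbing the error one monomial at a time. Errors are absorbed in a similar way in \cite{dKV}.

For $k\ge2$, let $\C_k\subseteq\Q$ be the image under $\un\cdot$ of the sums of squares in $\A_k^0$. These convex cones increase with $k$ and contain all $K_2^{2i}$. Put $\C=\bigcup_k\C_k$. The next lemma rests on Hurwitz's sum of squares form of the inequality between the arithmetic and geometric means \cite{Hu}, which we include in the proof.

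\begin{lemma}\label{amgm}
If $r\ge1$ and $w\in\A_k^0$ is a monomial of degree at most $2r$, then $1+K_2^{2r}\pm\un w\in\C_k$.
\end{lemma}

\begin{proof}
Write $p\preceq q$ if $q-p$ is a sum of squares. We claim that $r\,y_1\cdots y_r\preceq\sum_iy_i^r$ for all squares $y_1,\ldots,y_r$. This is trivial for $r=1$. For $r\ge2$, apply the case $r-1$ with $y_i$ left out, multiply by $y_i$ and sum over $i$. This gives the first step in
$$r(r-1)\,y_1\cdots y_r\preceq\sum_{i<j}(y_iy_j^{r-1}+y_jy_i^{r-1})\preceq\sum_{i<j}(y_i^r+y_j^r)=(r-1)\sum_iy_i^r.$$
In the second step the summands differ by $(y_i-y_j)^2\sum_{l=0}^{r-2}y_i^ly_j^{r-2-l}$. This proves the claim.

Now write $w=u_1\cdots u_{2r}$, where each $u_i$ is a variable or $1$. Then
$$\mp w\preceq\frac12(u_1\cdots u_r)^2+\frac12(u_{r+1}\cdots u_{2r})^2\preceq\frac1{2r}\sum_{i=1}^{2r}u_i^{2r},$$
and $\un\cdot$ maps the last expression to a convex combination of $1$ and $K_2^{2r}$.
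\end{proof}

The following is \cite[Theorem 3.9]{NT}.

\begin{theorem}\label{three}
The conditions of Theorem \ref{main} hold if and only if for every $\epsilon>0$ there is an $r$ with
$$a+\epsilon\big(1+d^{-2r}K_2^{2r}\big)\in\C_r.$$
\end{theorem}

\begin{proof}
We may again take $d=1$. The displayed condition gives $t(a)\ge-\epsilon(t(1)+1)$ for every $t$ as in (i), so it implies (i).

Conversely, (iii) gives $a+\epsilon/2=\un\sigma$ with $\sigma\in\PP_k(1)$, $k\ge2$. In a representation of $\sigma$, replace each factor $1\pm z$ by $1\pm z+z^{2s}/(2s)$. By \eqref{bern} the result $\tau$ is a sum of squares. The $\ell_1$-norm of the coefficients is submultiplicative, so $\|\sigma-\tau\|_1\le\epsilon/2$ for large $s$. Fix such an $s$, and choose $r\ge k$ with $2r\ge\deg(\sigma-\tau)$. Lemma \ref{amgm}, applied to each monomial of $\sigma-\tau$, gives
$$\un{\sigma-\tau}+\frac\epsilon2\big(1+K_2^{2r}\big)\in\C_k\subseteq\C_r.$$
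It remains to add $\un\tau+\frac\epsilon2K_2^{2r}$.
\end{proof}

A parameter $t$ is {\it slowly growing} if $\sum_{i\ge0}t(K_2^{2i})/i!<\infty$. Put $\Theta_r=\sum_{i=0}^rK_2^{2i}/i!$. Our last statement is \cite[Theorem 3.6]{NT}. Its proof is based on the identity
\begin{equation}\label{sine}
d\pm d\sin\frac zd=d\Big(\cos\frac z{2d}\pm\sin\frac z{2d}\Big)^2.
\end{equation}

\begin{theorem}\label{slow}
Let $a\in\Q$. Then $t(a)\ge0$ for every flatly reflection positive, slowly growing parameter $t$ if and only if for every $\epsilon>0$ there is an $r$ with $a+\epsilon\Theta_r\in\C_r$.
\end{theorem}

\begin{proof}
The condition is sufficient, since it gives $t(a)\ge-\epsilon\sum_{i\ge0}t(K_2^{2i})/i!$ for all $\epsilon>0$. For the converse, put $\rho(j)=\lfloor j/2\rfloor+1$ and consider the space of possibly infinite combinations of multigraphs for which the norm
$$\Big\|\sum_Fc_FF\Big\|_*=\sum_F|c_F|\,\rho(|E_F|)!$$
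is finite. It suffices to show that $a$ lies in the closure $\overline\C$ of $\C$. Indeed, Lemma \ref{amgm} gives $\rho(|E_F|)!\,\Theta_r\pm F\in\C$ for $r\ge\rho(|E_F|)$. So if $b\in\C$ and $\|a-b\|_*\le\epsilon$, then $a-b+\epsilon\Theta_r\in\C$ for large $r$. Hence $a+\epsilon\Theta_r\in\C_k$ for some $r$ and $k$, and we may increase $r$ until $r\ge k$.

The map $\un\cdot$ extends, degree by degree, to power series in the variables of $\A_k^0$. Call $M\exp(B\sum_{i<j}z_{ij})$, with $M,B>0$, a {\it majorant} of a series if it bounds that series coefficientwise in absolute value. The series that have a majorant form an algebra, which contains the polynomials and the sines and cosines in \eqref{sine}. Since
$$\sum_{j\ge0}B^j\binom k2^j\frac{\rho(j)!}{j!}<\infty,$$
dominated convergence yields the following fact:
\begin{itemize}
\item[$(*)$] If series $h_N$ with a common majorant converge coefficientwise to $h$, then $\un{h_N}\to\un h$ in the norm $\|\cdot\|_*$.
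\end{itemize}

Let $S_d$ be the substitution $z_{ij}\mapsto d\sin(z_{ij}/d)$. Two monomials with the same image in $\Q$ differ by a permutation of the labels, and such permutations commute with $S_d$. So for a polynomial $p$, the image $\un{S_dp}$ depends only on $\un p$.

Fix a polynomial $p$ with $\un p=a$, and let $d\ge1$. Every $d$-bounded parameter is slowly growing, so Theorem \ref{main} gives $a+1/d=\un\sigma$ with $\sigma$ in some $\PP_k(d)$. By \eqref{sine}, $S_d\sigma$ is a finite sum of squares of series that have majorants. Truncating these series at degree $N$ gives sums of squares of polynomials, which have a common majorant and converge coefficientwise to $S_d\sigma$. By $(*)$,
$$\un{S_dp}+1/d=\un{S_d\sigma}\in\overline\C.$$
Finally let $d\to\infty$. The series $d\sin(z/d)$ have the common majorant $e^z$ and converge coefficientwise to $z$. Since $p$ is fixed, $(*)$ applies to the series $S_dp$ and gives $\un{S_dp}\to\un p=a$. Hence $a\in\overline\C$.
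\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} C. Berg, J. P. R. Christensen and P. Ressel, {\it Positive definite functions on abelian semigroups}, Math. Ann. 223 (1976).

\bibitem{DF} P. Diaconis and D. Freedman, {\it Finite exchangeable sequences}, Ann. Probab. 8 (1980), 745--764.

\bibitem{Ha} D. Handelman, {\it Representing polynomials by positive linear functions on compact convex polyhedra}, Pacific J. Math. 132 (1988), 35--62.

\bibitem{HN} H. Hatami and S. Norine, {\it Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. 24 (2011), 547--565.

\bibitem{Hu} A. Hurwitz, {\it \"Uber den Vergleich des arithmetischen und des geometrischen Mittels}, J. Reine Angew. Math. 108 (1891), 266--268.

\bibitem{KMS} I. Klep, V. Magron and M. Sch\"otz, {\it The effective Lasserre's perturbative Positivstellensatz}, arXiv:2603.13954.

\bibitem{dKL} E. de Klerk and M. Laurent, {\it Error bounds for some semidefinite programming approaches to polynomial minimization on the hypercube}, SIAM J. Optim. 20 (2010), 3104--3120.

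\bibitem{dKV} E. de Klerk and J. C. Vera, {\it The link between $1$-norm approximation and effective Positivstellens\"atze for the hypercube}, arXiv:2404.04190.

\bibitem{La} J. B. Lasserre, {\it A sum of squares approximation of nonnegative polynomials}, SIAM J. Optim. 16 (2006), 751--765.

\bibitem{LN} J. B. Lasserre and T. Netzer, {\it SOS approximations of nonnegative polynomials via simple high degree perturbations}, Math. Z. 256 (2007), 99--112.

\bibitem{LaSu} M. Laurent and Z. Sun, {\it Handelman's hierarchy for the maximum stable set problem}, arXiv:1305.7319.

\bibitem{LC} E. Levin and V. Chandrasekaran, {\it Any-dimensional polynomial optimization via de Finetti theorems}, arXiv:2507.15632.

\bibitem{LS1} L. Lov\'asz and B. Szegedy, {\it Limits of dense graph sequences}, J. Combin. Theory Ser. B 96 (2006), 933--957.

\bibitem{LS2} L. Lov\'asz and B. Szegedy, {\it The graph theoretic moment problem}, arXiv:1010.5159.

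\bibitem{LS3} L. Lov\'asz and B. Szegedy, {\it Random graphons and a weak Positivstellensatz for graphs}, arXiv:0902.1327.

\bibitem{NT} T. Netzer and A. Thom, {\it Positivstellens\"atze for quantum multigraphs}, arXiv:1310.6903.

\bibitem{Ra} L. Ramshaw, {\it Blossoms are polar forms}, Comput. Aided Geom. Design 6 (1989), 323--358.

\bibitem{Sch} K. Schm\"udgen, {\it The $K$-moment problem for compact semi-algebraic sets}, Math. Ann. 289 (1991), 203--206.

\end{thebibliography}

\end{document}
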